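\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\lcm}{lcm}

\title[Generalized EGZ constants in rank three]{Generalized Erd\H{o}s--Ginzburg--Ziv constants in rank three: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathsf s_{kn}(C_n^3)$ be the least number of terms that forces a sequence over $C_n^3$ to contain $kn$ terms with sum zero. H.~Zhang and S.~Zhang recently completed the proof that
\[
\mathsf s_{kq}(C_q^3)=(k+3)q-3
\]
for all prime powers $q$ and all $k\ge3$. We give a short, self-contained proof of the whole formula, including the cases known before their work. The hardest case, $q=2^n$ and $k=3$, is settled by a direct induction that starts at the trivial group and has two cases. The other cases then follow from one elementary congruence. We also deduce that $\mathsf s_{kn}(C_n^3)=(k+3)n+O(n/\log n)$ for all $k\ge3$.
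\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additive finite abelian group and let $\ell$ be a positive multiple of its exponent. The generalized Erd\H{o}s--Ginzburg--Ziv constant $\mathsf s_\ell(G)$ is the least $t$ such that among any $t$ elements of $G$, repetitions allowed, some $\ell$ add up to zero. In this notation the theorem of Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} reads $\mathsf s_n(C_n)=2n-1$.

Let $e_1,\dots,e_r$ be a basis of $C_n^r$. Take $kn-1$ copies of $0$ and $n-1$ copies of each $e_i$. A zero sum formed from these elements can use only the zeros, so
\begin{equation}\label{eq:lower}
\mathsf s_{kn}(C_n^r)\ge(k+r)n-r.
\end{equation}
For prime powers, a conjecture of Kubertin \cite{Kubertin} makes the following prediction.

\begin{conjecture}\label{conj}
If $q$ is a prime power and $k\ge r$, then $\mathsf s_{kq}(C_q^r)=(k+r)q-r$.
\end{conjecture}

The case $r=3$ was settled in several stages. Powers of primes $p\ge5$ are covered by Kubertin \cite{Kubertin} and by Han and H.~Zhang \cite{HZ18}; see also Gao and Thangadurai \cite{GT} and Grynkiewicz \cite{Grynkiewicz}. Han and H.~Zhang \cite{HZ19} treated $p=2$, $k\ge4$ and $p=3$, $k\ge6$, and S.~Zhang \cite{Zhang} treated $p=3$, $k\in\{3,5\}$. The last two cases are the following theorems of H.~Zhang and S.~Zhang \cite{ZZ}.

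\begin{theorem}\label{thm:two}
If $q$ is a power of $2$, then $\mathsf s_{3q}(C_q^3)=6q-3$.
\end{theorem}

\begin{theorem}\label{thm:three}
If $q$ is a power of $3$, then $\mathsf s_{4q}(C_q^3)=7q-3$.
\end{theorem}

Combined with the earlier work, they give the main result of \cite{ZZ}.

\begin{theorem}\label{thm:main}
Let $k\ge3$. Then $\mathsf s_{kq}(C_q^3)=(k+3)q-3$ for every prime power $q$. For arbitrary $n\ge2$,
\[
\mathsf s_{kn}(C_n^3)=(k+3)n+O\Bigl(\frac n{\log n}\Bigr).
\]
\end{theorem}

We give a short proof of all three theorems. The exact formula is proved from first principles. For the asymptotic formula we also use the Alon--Dubiner bound and Chebyshev's estimate.

The main new point is the proof of Theorem~\ref{thm:two}. The induction in \cite{ZZ} passes from $G=C_q^3$ to the subgroup $2G$. It carries three auxiliary statements about restricted sumsets along with the theorem, and each of the four needs one case analysis over $C_4^3$ and another in the inductive step. We apply the induction hypothesis to the quotient $G/(q/2)G$ instead, and then no auxiliary statement has to be carried. If the sequence has six disjoint subsequences of length $q/2$ whose sums vanish in this quotient, the induction closes at once. If it does not, pairing terms leads to a single configuration in $C_4^3$, in which we find the zero sum directly.

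For Theorem~\ref{thm:three} we keep the plan of \cite{ZZ}, which is to exclude some lengths and then count modulo $9$. A pigeonhole argument in a group ring replaces the weighted Ax--Katz theorem, and one polynomial identity replaces the system of congruences and the double count.

Section~\ref{sec:prelim} proves the congruence and its first consequences. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Theorems~\ref{thm:three} and~\ref{thm:main} in Section~\ref{sec:three}. By \eqref{eq:lower}, only upper bounds are needed.

\section{Notation and preliminary results}\label{sec:prelim}

For a sequence $S=g_1\bdot\ldots\bdot g_\ell$ we write $|S|=\ell$ and $\sigma(S)=g_1+\dots+g_\ell$. Subsequences are identified with their sets of indices; this is how we count them and how we understand disjointness and complements. A \emph{zero sum} in $S$ is a subsequence with sum $0$, and $N_t(S)$ is the number of zero sums of length $t$.

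In this section $q>1$ is a power of a prime $p$, and all sequences are over $G=C_q^3$. Given $S$, put
\[
a_j=(-1)^{jq}N_{jq}(S),\qquad c_i=\sum_{j\ge0}\binom ji a_j .
\]
The empty subsequence gives $a_0=1$.

The first lemma is a weak form of the weighted congruences of Sun \cite{Sun} and Grynkiewicz \cite{Grynkiewicz}; compare \cite[Theorem~2.2]{ZZ}. In this form it needs only Olson's argument \cite{Olson}, run over the integers.

\begin{lemma}\label{lem:cong}
If $k\ge1$ and $|S|\ge(k+3)q-3$, then $p^{k-i}$ divides $c_i$ for $0\le i<k$.
\end{lemma}

\begin{proof}
Work in the polynomial ring $R=\Z[G][t]$, writing $X^g$ for the element of the group ring that corresponds to $g\in G$. Let $e_1,e_2,e_3$ be a basis of $G$, and put $y_0=1-t$ and $y_s=1-X^{e_s}$ for $s=1,2,3$. Since $(1-x)^q\equiv1-x^q\pmod p$, all four powers $y_s^q$ lie in the ideal $I=(p,\,t^q-1)$.

Every element $1-tX^g$ lies in the ideal $(y_0,y_1,y_2,y_3)$. Hence
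\[
\Pi=(1-tX^{g_1})\cdots(1-tX^{g_\ell})
\]
is an $R$-linear combination of monomials $y_0^{n_0}y_1^{n_1}y_2^{n_2}y_3^{n_3}$ of degree $|S|$. Each of these lies in $I^k$, because
\[
\sum_{s=0}^3\Bigl\lfloor\frac{n_s}q\Bigr\rfloor\ge\frac{|S|-4(q-1)}q>k-1 .
\]
Thus $\Pi=\sum_{\nu=0}^kp^{k-\nu}(t^q-1)^\nu f_\nu$ with $f_\nu\in R$. On both sides keep only the terms in $X^0t^{jq}$, $j\ge0$, and write $z=t^q$. This operation is $\Z[t^q]$-linear, so
\[
\sum_{j\ge0}a_jz^j=\sum_{\nu=0}^kp^{k-\nu}(z-1)^\nu F_\nu(z)\qquad\text{with }F_\nu\in\Z[z].
\]
Expand in powers of $z-1$. The coefficient of $(z-1)^i$ is $c_i$ on the left, and on the right only the summands with $\nu\le i$ contribute to it.
\end{proof}

The next three lemmas are deductions of a familiar kind; compare \cite{Kubertin,Grynkiewicz} and \cite[Lemmas~2.1, 2.7 and~3.16]{ZZ}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
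\item If $|S|\ge4q-3$, then $S$ contains a zero sum of length $q$, $2q$ or $3q$.
\item A zero sum of length $4q$ or $5q$ contains one of length $q$ or $2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $|S|=4q-3$. If the claim failed, we would have $c_0=1$, contrary to Lemma~\ref{lem:cong} with $k=1$. For (ii), apply (i), and pass to the complement if the length obtained is $3q$.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that $|S|\ge6q-3$, or that $p\ne3$ and $|S|\ge5q-3$. Then $S$ contains a zero sum of length $q$ or $2q$.
\end{lemma}

\begin{proof}
We may assume that $|S|=(k+3)q-3$, where $k=3$ in the first case and $k=2$ in the second. If $a_1=a_2=0$, then $a_4=a_5=0$ by Lemma~\ref{lem:basic}(ii). Hence $c_0=1+a_3$ and $c_1=3a_3$. By Lemma~\ref{lem:cong}, $p^{k-1}$ divides $3c_0-c_1=3$, which is false in both cases.
\end{proof}

\begin{lemma}\label{lem:k3}
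If $|S|=6q-3$ and $N_{3q}(S)=0$, then $N_q(S)=0$ and $p=2$. In particular, $\mathsf s_{3q}(C_q^3)=6q-3$ when $p$ is odd.
\end{lemma}

\begin{proof}
Suppose that $S$ contains a zero sum of length $q$. The other $5q-3$ terms then contain no zero sum of length $2q$ or $3q$. Applying Lemma~\ref{lem:basic}(i) twice, we find two disjoint zero sums of length $q$ among them. The three zero sums together have length $3q$, a contradiction. So $N_q(S)=0$.

By Lemma~\ref{lem:basic}(ii), a zero sum of length $5q$ in $S$ would now split into zero sums of lengths $2q$ and $3q$. Hence $a_j=0$ unless $j\in\{0,2,4\}$. Since $(j-2)(j-4)=2\binom j2-5j+8$, we get
\[
8=\sum_{j\ge0}(j-2)(j-4)a_j=2c_2-5c_1+8c_0 .
\]
The right side is divisible by $p$, by Lemma~\ref{lem:cong} with $k=3$. Thus $p=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We use the classical device of pairing congruent terms (see Harborth \cite{Harborth}). As in \cite{ZZ}, the terms left unpaired are combined with restricted sums of the pairs. We need to do this only once, in the following situation. The last step of the proof is related to the summation over Fano lines in \cite[Lemma~3.4]{ZZ}.

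\begin{lemma}\label{lem:five-seven}
Let $W=C_4^3$ and $V=2W$. Let $b_1,\dots,b_5\in V$ be distinct, and let $x_1,\dots,x_7\in W$ be distinct modulo $V$. Then some four of the $b_i$ together with some four of the $x_i$ have sum zero.
\end{lemma}

\begin{proof}
We have $V\cong C_2^3$, so two of the ten sums $b_i+b_j$ with $i<j$ coincide. The two index pairs are disjoint because the $b_i$ are distinct. We may therefore assume that $b_1+b_2+b_3+b_4=0$. Then $\{b_1,b_2,b_3,b_4\}$ is a coset of a subgroup $H$ of index two in $V$, and $b_5$ lies in the other coset. Omitting $b_i$, where $i\le4$, leaves four elements with sum $b_5+b_i$. Hence every element of $V\setminus H$ is a sum of four of the $b_i$. As $2V=0$, it remains to find four of the $x_i$ with sum in $V\setminus H$.

Choose $d\in W$ with $2d\notin H$. Then $d\notin V$, so the eight elements of $W/V\cong C_2^3$ fall into four pairs with sum $d+V$. The $x_i$ miss only one element of $W/V$. After renumbering, therefore,
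\[
u_1=x_1+x_2,\qquad u_2=x_3+x_4,\qquad u_3=x_5+x_6
\]
all lie in $d+V$. The elements $u_1+u_2$, $u_1+u_3$, $u_2+u_3$ lie in $V$, and their sum is
\[
2(u_1+u_2+u_3)=6d=2d\notin H .
\]
So one of them lies in $V\setminus H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We use induction on $q=1,2,4,\dots$, the case $q=1$ being trivial. Let $q=2m\ge2$ and $G=C_q^3$. Suppose that $S$ is a sequence over $G$ with $|S|=6q-3$ and $N_{3q}(S)=0$. By Lemma~\ref{lem:k3}, $N_q(S)=0$.

For a divisor $h$ of $q$, an \emph{$h$-block} is a subsequence of $S$ that has length $h$ and sum in $hG$. The sums of $m$-blocks lie in $V=mG\cong C_2^3$. Disjoint $m$-blocks have distinct sums, since otherwise their union would be a zero sum of length $q$.

\smallskip
\emph{Case 1: there are six disjoint $m$-blocks.}
Let $b_1,\dots,b_6$ be their sums. Exactly $6m-3$ terms of $S$ lie outside these blocks. By the induction hypothesis for $G/V\cong C_m^3$, they contain a subsequence $T$ with $|T|=3m$ and $v=\sigma(T)\in V$.

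We may assume that $b_1\ne v$. The subgroup $\{0,b_1+v\}$ has four cosets in $V$, so two of the distinct elements $b_2,\dots,b_6$ lie in the same coset, say $b_2+b_3=b_1+v$. Then $T$ and the first three blocks form a zero sum of length $6m=3q$, a contradiction.

\smallskip
\emph{Case 2: there are no six disjoint $m$-blocks.}
Every term of $S$ is a $1$-block, so $m\ne1$ and $q\ge4$.

Given an odd number of disjoint $h$-blocks, where $2h\mid q$, pair off blocks whose sums agree modulo $2hG$ for as long as possible. Each pair forms a $2h$-block. The unpaired blocks have distinct sums in the eight-element group $hG/2hG$. Their number is odd, so it is at most seven. In this way $6q/h-7$ disjoint $h$-blocks yield at least $6q/(2h)-7$ disjoint $2h$-blocks. Starting from $6q-7$ single terms, and discarding any surplus blocks at each step, we reach $17$ disjoint $(q/4)$-blocks. Their sums lie in $W=(q/4)G\cong C_4^3$, and $2W=V$.

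Pair these $17$ blocks once more. There are at least five pairs, and by the assumption of this case there are exactly five. So we have five $m$-blocks with distinct sums in $V$, and seven unpaired $(q/4)$-blocks whose sums are distinct modulo $V$. All twelve are disjoint. By Lemma~\ref{lem:five-seven}, four blocks of each kind form a zero sum. Its length is $4\cdot q/2+4\cdot q/4=3q$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $q>1$ be a power of $3$. Suppose that $S$ is a sequence over $C_q^3$ with $|S|=7q-3$ and $N_{4q}(S)=0$. By Lemma~\ref{lem:k3}, a zero sum of length $q$ could be extended by one of length $3q$ taken from the other $6q-3$ terms. So $N_q(S)=0$. By Lemma~\ref{lem:short}, a zero sum of length $6q$ would now split into zero sums of lengths $2q$ and $4q$. Hence $a_j=0$ unless $j\in\{0,2,3,5\}$. The identity
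\[
(j-2)(j-3)(j-5)=6\binom j3-14\binom j2+22j-30
\]
therefore gives
\[
-30=\sum_{j\ge0}(j-2)(j-3)(j-5)a_j=6c_3-14c_2+22c_1-30c_0 .
\]
By Lemma~\ref{lem:cong} with $k=4$, the number $c_3$ is divisible by $3$, and $c_0,c_1,c_2$ are divisible by $9$. Thus $9$ divides $30$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q>1$ be a power of a prime $p$, and let $S$ be a sequence over $C_q^3$ of length $(k+3)q-3$. We find a zero sum of length $kq$ by induction on $k$. The case $k=3$ is Lemma~\ref{lem:k3} for odd $p$ and Theorem~\ref{thm:two} for $p=2$.

Let $k\ge4$. If $S$ contains a zero sum of length $q$, remove it and apply the case $k-1$ to the remaining terms. So assume that $N_q(S)=0$. By Lemma~\ref{lem:short} we can remove a zero sum of length $2q$, leaving $(k+1)q-3$ terms. If $k\ge5$, apply the case $k-2$ to these terms. If $k=4$ and $p\ne3$, they contain a second zero sum of length $2q$, again by Lemma~\ref{lem:short}. The case $k=4$, $p=3$ is Theorem~\ref{thm:three}. This proves the exact formula.

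For the asymptotic formula we follow Han and H.~Zhang \cite{HZ19}. By a theorem of Alon and Dubiner \cite{AD}, there is a positive integer $A$ such that $\mathsf s_m(C_m^3)\le Am$ for all $m\ge1$. Let $n\ge2$, let $q$ be the largest prime power dividing $n$, and put $m=n/q$ and $G=C_n^3$. Then $G/mG\cong C_m^3$ and $mG\cong C_q^3$.

From a sequence over $G$ of length $(k+3)n+Am$ we can remove, one after another, $(k+3)q$ subsequences of length $m$ with sum in $mG$, since at least $Am$ terms always remain. By the exact formula, $kq$ of their sums add up to zero, which gives a zero sum of length $kn$. Together with \eqref{eq:lower}, this shows that
\[
(k+3)n-3\le\mathsf s_{kn}(C_n^3)\le(k+3)n+\frac{An}q .
\]
Finally, $n$ divides $\lcm(1,\dots,q)$, and $\log\lcm(1,\dots,q)=O(q)$ by Chebyshev's estimate. Hence $n/q=O(n/\log n)$, with an absolute implied constant.
\end{proof}

\end{document}
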